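\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$m$-cluster tilted algebras of types $A_n$ and $D_n$]{Derived equivalence classification of $m$-cluster tilted algebras of types $A_n$ and $D_n$ for $m\ge 2$}
\author{Claude}
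\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\ge2$ we describe the $m$-cluster tilted algebras of type $D_n$, including their relations, by dissections of a punctured polygon. We then classify the connected components of the $m$-cluster tilted algebras of types $A_n$ and $D_n$ up to derived equivalence, and list the classes which occur. This extends Murphy's theorem in type $A_n$ and covers, for $m\ge2$, every component of Dynkin type with at least nine simple modules.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of any characteristic and let $H$ be a finite dimensional hereditary $k$-algebra. The orbit category $\mc C_m=\mc D^b(H)/\tau^{-1}[m]$ is called the $m$-cluster category of $H$ \cite{Th}. For $m=1$ it is the cluster category of \cite{BMRRT}.

\begin{defn}
An object $T$ of $\mc C_m$ is \emph{rigid} if $\Hom(T,T[i])=0$ for $1\le i\le m$. A rigid object $T$ is \emph{$m$-cluster tilting} if $\add T$ contains every $X$ such that $\Hom(T,X[i])=0$ for $1\le i\le m$. In that case $\End(T)$ is an \emph{$m$-cluster tilted algebra}. We always take $T$ to be basic.
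\end{defn}

Murphy \cite{Mu}, generalizing Buan and Vatne \cite{BV}, proved that in type $A_n$ the derived equivalence class of a connected component is determined by two numbers: the number $s$ of vertices and the number $t$ of $(m+2)$-cycles with full relations. Bustamante and Gubitosi \cite{BG} found all the algebras in these classes. The algebras in question are gentle, and gentle algebras have since been classified up to derived equivalence \cite{APS,Op}. Outside the gentle case, Bastian, Holm and Ladkani treated $m=1$, giving a classification in type $E$ \cite{BHL1} and standard forms in type $D$ \cite{BHL2}. For $m\ge2$ the quivers in type $D_n$ were recently described by Gubitosi and Qureshi \cite{GQ}, but we know of no derived equivalence classification. The purpose of this paper is to give one.

In types $A_n$ and $D_n$ the vertices of a component $\Lambda$ are arcs of a dissected polygon. Let $s$ be their number, and let $t$ be the number of $(m+2)$-gons all of whose sides are among them. The \emph{size} of $\Lambda$ is the pair
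$$\pi(\Lambda)=(b,t),\qquad b=s-1-t(m+1).$$
In Definition \ref{symbol} we refine the size to a \emph{symbol}, which is read off from the dissection. It contains one, two or three pairs, whose sum is $\pi(\Lambda)$. Put $\NN=\{0,1,2,\dots\}$ and $\Pi=\{(1,0)\}\cup\{(b,t)\in\NN^2: b\ge2\}$.

\begin{thm}\label{main}
Let $m\ge2$. Two connected components of $m$-cluster tilted algebras, each of type $A$ or $D$ and of any rank, are derived equivalent if and only if they have the same symbol. The symbols which occur are exactly the following.
\begin{enumerate}
\item $\sA(\pi)$, where $\pi\in\NN^2$.
\item $\widetilde\sA_\kappa(b,t)$, where $2\le\kappa\le m-1$, $b>(\kappa-1)(m+1)$ and $t\ge0$.
\item $\sY_0\{\pi_0,\pi_1,\pi_2\}$, an unordered triple, where either $\pi_0\in\NN^2\setminus\{(0,0)\}$ and $\pi_1,\pi_2\in\Pi$, or $\pi_0=(-1,t)$ with $t\ge1$ and $\pi_1=\pi_2=(1,0)$.
\item $\sY_1(\pi_1,\pi_2)$, where $\pi_1\in(0,1)+\NN^2$ and $\pi_2\in\Pi$.
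\item $\sY_2(\pi)$, where $\pi\in(0,2)+\NN^2$.
\end{enumerate}
\end{thm}

Only the first family appears in type $A_n$, and there the statement is Murphy's theorem. The second family is also gentle. The last three are not derived equivalent to gentle algebras, and they are our main concern. Roughly speaking they consist of three branches of type $A$ with a common root, and the index of $\sY$ counts the cycles which tie two branches together.

In type $D_n$ the numbers $s$ and $t$ are far from sufficient. For example, every tree with three arms, wild or not, occurs up to derived equivalence (Corollary \ref{count}). We do not treat $m=1$, nor the types $E_6,E_7,E_8$. Since components of the latter have at most eight vertices, Theorem \ref{main} classifies, for $m\ge2$, all components of Dynkin type with at least nine vertices.

The paper is organized as follows. In section \ref{sec:alg} we compute the algebras and define the symbol. Section \ref{sec:tilt} provides the tilting complexes, and section \ref{sec:normal} uses them to show that components with the same symbol are derived equivalent. In section \ref{sec:cartan} we separate different symbols by means of a graded Cartan matrix.

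\section{$m$-cluster tilted algebras of type $D_n$}\label{sec:alg}
From now on $m\ge2$. A basic algebra is regarded as a $k$-category whose objects are the vertices of its quiver. We start from the polygon model of \cite{FR,BM}, and derive the facts we need about it in co-ordinates.

Let $n\ge4$ and $N=m(n-1)+1$. The Auslander--Reiten quiver of $\mc D^b(kD_n)$ is $\ZZ D_n$ \cite{Ha}. We label the vertices outside the two rows of the fork by the pairs $(i,j)$ with $i\equiv0$, $j\equiv1 \pmod m$ and $1<j-i<N$. The remaining vertices are labelled $R_p^{\pm}$, $p\in\ZZ$, and have co-ordinates $(mp,mp+N)$. Each arrow adds $m$ to one co-ordinate, and the signs alternate along each of the two rows. For $X=(i,j)$ and $Y=(i',j')$ put $\overline X=(j-N,i+N)$ and
$$h(X,Y)=\begin{cases}1&\text{if } i\le i'<j-1 \text{ and } j\le j'<i+2N-1,\\0&\text{otherwise.}\end{cases}$$
Then $h(\overline X,\overline Y)=h(X,Y)$. The function $h$ describes the hammocks of $\ZZ A_{2n-3}$. Folding them gives the usual hammocks of $\ZZ D_n$, which are determined by the meshes and do not depend on $k$:
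\begin{itemize}
\item $\dim\Hom(X,Y)=h(X,Y)+h(X,\overline Y)$ if neither object is of the form $R_p^\pm$;
\item $\dim\Hom(X,Y)=h(X,Y)$ if exactly one of them is;
\item $\Hom(R_p^\varepsilon,R_{p'}^{\varepsilon'})$ is $k$ if $\varepsilon=\varepsilon'$ and $0\le p'-p\le n-2$, and is zero otherwise.
\end{itemize}
The functors $\tau^{-1}$ and $[1]$ add $m$ and $N-1$, respectively, to both co-ordinates, and each of them changes the sign. So $\tau^{-1}[m]$ adds $mN$ and multiplies the sign by $(-1)^{m+1}$.

Let $P$ be a once-punctured polygon with vertices labelled anticlockwise by $\ZZ/N$. We draw $(i,j)$ as the arc from $i$ to $j$ which cuts off the $j-i$ boundary edges between them; the number $j-i$ is its \emph{length}. We draw $R_p^\pm$ as the \emph{radius} from the vertex $mp$ to the puncture. As $m$ and $N$ are coprime, the indecomposable objects of $\mc C_m$ correspond to the arcs whose length is congruent to $1$ modulo $m$ and lies strictly between $1$ and $N$, together with two radii at each vertex. Two of them are \emph{compatible} if their sum is rigid. Since $\mc C_m$ is $(m+1)$-Calabi--Yau, it suffices to test this in one direction.

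\begin{lem}\label{compat}
\begin{enumerate}
\item Two indecomposable objects which are not both radii are compatible if and only if they do not cross.
\item The two radii at a vertex are compatible, and there are no non-zero morphisms between them.
\item Let $0<p<N$ and write $mp=aN+\delta$ with $0<\delta<N$. Then $R_0^+$ and $R_p^\varepsilon$ are compatible if and only if $\varepsilon=(-1)^a$. In that case $\Hom_{\mc C_m}(R_0^+,R_p^\varepsilon)$ is $k$ if $m\mid\delta$ and $\delta\ne N-1$, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $X=(i,j)$, and let $(i',j')$ run through the translates of $Y$ and $\overline Y$ by multiples of $N$. The objects in the orbit of $Y[c]$ and their reflections are the pairs $(i'-c,j'-c)$ with $m\mid i'-c$. Each translate occurs for one $c$ with $1\le c\le m$. For this $c$ we have $h(X,(i'-c,j'-c))=1$ exactly when $i<i'<j<j'<i+2N$. This is the condition for a crossing in the double cover of $P$, which is a $2N$-gon.

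(2), (3) Let $0\le p<N$ and $1\le c\le m$. The only object in the orbit of $R_p^\varepsilon[c]$ whose index can lie in $[0,n-2]$ has index $p-1-(m-c)(n-1)$ and sign $(-1)^{c+m+1}\varepsilon$. If $p=0$ this index is negative. If $p>0$ then $a=\lfloor(p-1)/(n-1)\rfloor\in[0,m-1]$, and the index lies in $[0,n-2]$ only for $c=m-a$. The sign is then $(-1)^{a+1}\varepsilon$, which gives the compatibility rule. Finally, a non-zero morphism $R_0^+\to R_p^\varepsilon$ exists in $\mc C_m$ exactly when $\varepsilon=+$ and $p\le n-2$. For $p>0$ the last inequality means $a=0$ and $\delta\neq N-1$, and we have $a\equiv-\delta\pmod m$.
\end{proof}

Consider a family of non-crossing arcs and radii $r_1,\dots,r_d$, where $d\ge 1$ and the radii start at distinct vertices and are numbered anticlockwise. It divides $P$ into \emph{cells}. Let $Q_i$ be the cell between $r_i$ and $r_{i+1}$, indices being taken modulo $d$. Its sides other than the radii are its \emph{outer sides}, and $c_i$ denotes their number.

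\begin{defn}
Such a family is a \emph{dissection} if the cells away from the puncture are $(m+2)$-gons and one of the following holds.
\begin{enumerate}
\item $d\ge2$, $1\le c_i\le m$ for all $i$, and $\sum_i(m-c_i)=m-1$.
\item $d=1$ and $c_1=m+1$. Here the radius is denoted by $e$ and stands for two objects $e_\pm$. We count $Q_1$ as an $(m+2)$-gon, one of whose sides is $e$.
\end{enumerate}
A cell is \emph{closed} if none of its sides is a boundary edge of $P$.
\end{defn}

\begin{prop}
When signs are forgotten, the $m$-cluster tilting objects give precisely the dissections.
\end{prop}
\begin{proof}
A basic rigid object is $m$-cluster tilting if and only if it is maximal rigid, and if and only if it has $n$ indecomposable summands \cite{Wr,ZZ}.

Let $T$ be maximal rigid. It contains a radius, since otherwise one could be added at an end of an outermost arc. By Lemma \ref{compat} it contains both radii at a vertex exactly when $d=1$. Any $m+1$ consecutive sides of a cell, either outer sides or sides lying behind a common arc, can be spanned by an arc unless they go all the way round $P$. Maximality and the congruences on lengths therefore give all the conditions except the value of the sum. If $\ell_i$ boundary edges lie between $r_i$ and $r_{i+1}$, then this sector contains $(\ell_i-c_i)/m$ arcs. So for $d\ge2$ there are $d+(N-\sum c_i)/m$ summands, and this equals $n$ exactly when $\sum(m-c_i)=m-1$.

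Conversely, a dissection has $n$ members, and it remains to choose compatible signs when $d\ge2$. Put $a_i=m-c_i$. The positive integers $(\ell_i+a_iN)/m$ have sum $N$. Take $r_i=R_{p_i}^{\varepsilon_i}$, where $p_{i+1}-p_i=(\ell_i+a_iN)/m$ and $\varepsilon_{i+1}=(-1)^{a_i}\varepsilon_i$ for $i<d$. These objects are pairwise compatible by Lemma \ref{compat}(3).
\end{proof}

\begin{defn}
A \emph{fan algebra} is given by a finite set of vertices and a family of non-empty linearly ordered subsets, the \emph{fans}. Each vertex lies in exactly two fans, and two distinct vertices lie in at most one common fan. The identities, together with one morphism $x\to y$ whenever $x$ precedes $y$ in a fan, form a basis. The composite of two basis morphisms $x\to y\to z$ is the basis morphism $x\to z$ if they come from the same fan, and is zero otherwise. A vertex is a \emph{leaf} if one of its fans is a singleton.
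\end{defn}

Fan algebras are gentle, and their full subcategories are again fan algebras.

A \emph{pointed algebra} $(B,y)$ is a basic algebra with a vertex $y$ such that $\End(y)=k$. Its \emph{double} is obtained by replacing $y$ by two vertices $y_\pm$ with $\Hom(y_\pm,y_\mp)=0$, in such a way that deleting either one leaves a copy of $B$.

A dissection defines a fan algebra $G$ whose vertices are its arcs and radii, $e$ being counted once. Those ending at a vertex $w$ of $P$ form a \emph{boundary fan}, ordered anticlockwise about $w$. The \emph{central fans} are the maximal runs $r_i,\dots,r_j$ with $c_i=\dots=c_{j-1}=m$. Let $\kappa$ be their number, so that $\kappa\le m-1$. If $\kappa=1$ and $d\ge2$, we number the radii so that $c_d=1$. We then write $v$ for the outer side of the triangle $Q_d$, and $\omega$ for the basis morphism $r_1\to r_d$.

\begin{prop}\label{endo}
The $m$-cluster tilted algebra of a dissection is isomorphic to:
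\begin{enumerate}
\item[(G)] the algebra $G$, if $\kappa\ge2$;
\item[(D)] the double of $(G,e)$, if $d=1$;
\item[(C)] the algebra $G$ with the composite $r_1\to v\to r_d$ changed from $0$ to $\omega$, if $\kappa=1$, $d\ge2$ and $v$ is an arc;
\item[(Z)] the algebra $G/(\omega)$, if $\kappa=1$, $d\ge2$ and $v$ is a boundary edge.
\end{enumerate}
\end{prop}
\begin{proof}
Two summands other than $e_\pm$ have at most one common end. Indeed, two arcs with the same ends would have lengths adding up to $N$, whereas $2\not\equiv1\pmod m$.

Let $X,Y$ be distinct summands which are not both radii. They do not cross, so a term $h=1$ can contribute to $\Hom_{\mc C_m}(X,Y)$ only when $i=i'$ or $j=j'$. At the vertex $i$ the boundary fan consists of arcs $(i,j)$ of increasing length, then possibly the radius $(i,i+N)$, and then arcs $(i',i+N)$ of decreasing length. The formulae give a one-dimensional space of morphisms from each of these objects of $\mc D^b(kD_n)$ to each later one, and none in the other direction. Morphisms between radii are given by Lemma \ref{compat}. They follow the central fans, except that $\omega$ is missing in case (Z). So the morphism spaces are as claimed.

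Next let $X,Y,Z\in\mc D^b(kD_n)$ be lifts of distinct summands, and suppose that $\Hom(X,Y)$, $\Hom(Y,Z)$ and $\Hom(X,Z)$ are non-zero. We claim that the composite $X\to Y\to Z$ is non-zero. Since $\mc D^b(kD_n)$ is directed, the morphisms from one indecomposable object to the shifts of another live in at most one degree. Also $\Hom(Y,X[c])=0$ for all $c$. This holds by directedness for $c\le0$, by rigidity for $c=1,2$, and by heredity for $c\ge3$. So $(X,Y)$ is an exceptional pair. The cone $W$ of $X\to Y$ is its mutation, and hence is indecomposable. If the composite were zero, then $\Hom(W,Z)$ and $\Hom(W,Z[1])$ would both be non-zero, which is impossible. Thus composites within a fan are non-zero, apart from $\omega$ in case (Z).

Now suppose that a composite $X\to Y\to Z$ of morphisms from different fans is non-zero. Then $X,Y,Z$ are the sides of a triangle in $P$. At a corner on the boundary, the morphism turns anticlockwise through the interior angle. If all three corners were on the boundary, the three morphisms would form an oriented cycle, which they do not. So one corner is the puncture, we are in case (C), and $(X,Y,Z)=(r_1,v,r_d)$. This composite is non-zero, by the claim applied to the lifts $(0,N)$, $(\delta,N)$ and $(\delta,\delta+N)$, where $\delta=N-\ell_d$.

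Finally, choose a non-zero morphism between any two consecutive members of a fan. In cases (C) and (D) there is at most one commutativity relation among them, and its scalar can be made $1$ by rescaling one morphism.
\end{proof}

The \emph{ribbon graph} of a fan algebra has a node for each fan and an edge for each vertex. The cyclic order at a node is obtained by closing up the order of the fan. Its corners are therefore the arrows of the quiver, together with one \emph{gap} at each node. A face with $a$ gaps and $l$ arrows has \emph{type} $(a,l)$. The faces of type $(0,l)$ are the $l$-cycles with full relations.

A connected fan algebra with planar ribbon graph is a \emph{disc algebra} if all faces but one, the \emph{outer} face, have type $(0,m+2)$. It is an \emph{annulus algebra} if there is exactly one further exception, the \emph{inner} face. In both cases $t$ denotes the number of faces of type $(0,m+2)$, and the size $(b,t)$ is defined as before. By Euler's formula, the outer face of a disc algebra has type $(s+1-t,b)$, and an annulus algebra has $s-t$ fans and $s+t$ arrows.

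We call a component \emph{forked}, of kind (C), (D) or (Z), if it contains a radius and either
\begin{itemize}
\item we are in case (C) or (D) and it has at least four vertices, or
\item we are in case (Z), and either $d\ge4$, or $d=3$ and $r_2$ is not a leaf of $G$.
\end{itemize}

\begin{lem}\label{components}
Let $\Lambda$ be a component in type $A_n$ or $D_n$.
\begin{enumerate}
\item If $\Lambda$ is not forked, it is a disc algebra, or an annulus algebra with inner face of type $(\kappa,\kappa+(\kappa-1)m+1)$, where $2\le\kappa\le m-1$.
\item If $\Lambda$ is forked of kind (D), it is the double at the leaf $e$ of a disc algebra when $Q_1$ is not closed, and of an annulus algebra when $Q_1$ is closed. In the latter case the inner face has type $(1,m+2)$ and contains the gap of $\{e\}$.
\item In case (Z) every component of $G$ is a disc algebra.
\item Forked components of kinds (D) and (Z) are not gentle.
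\end{enumerate}
\end{lem}
\begin{proof}
In type $A_n$ all components are disc algebras by \cite[section 2]{Mu}. In type $D_n$, split the puncture into one node for each central fan. This draws the ribbon graph of $G$ in the plane, with the gaps of the boundary fans in the unbounded region. The cells $Q_i$ with $c_i\neq m$ merge into one region, which contains the $\kappa$ central gaps. This region is bounded exactly when all these cells are closed, and it then has $\sum(c_i+1)$ arrows, the sum being over these cells. The other bounded regions are the remaining closed cells, which have type $(0,m+2)$. This proves (2), (3), and (1) for the components which are also components of $G$.

The other components which are not forked are as follows. In cases (C) and (D) they are path algebras of type $A_1$ or $A_3$. In case (Z) with $d=2$ we split the central fan into two singletons. In case (Z) with $d=3$ we replace the fans $(r_1,r_2,r_3)$, $(r_2)$ by $(r_1,r_2)$, $(r_2,r_3)$. Both operations produce disc algebras.

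For (4), note that the arrows are unique up to scalars. In kind (Z) there is a minimal relation of length at least three, or else an arrow with two zero relations on the same side. In kind (D), if $e$ has two neighbours in its fan there is a commutativity relation. If it has one neighbour $w$, then $w$ has a third arrow besides the two which join it to $e_\pm$. This arrow behaves in the same way towards both of them, which is impossible in a gentle algebra.
\end{proof}

Let $\Lambda$ be forked of kind (Z). Put $x=r_1$ and $z=r_d$, and let $K$ be the fan algebra obtained by deleting $x$ and $z$. Then $x$ is last in its boundary fan and $z$ is first in its boundary fan. Let $F_1$ and $F_2$ be what remains of these two fans in $K$, and let $F_0=(r_2,\dots,r_{d-1})$. Let $K_i$ be the component of $K$ containing $F_i$, taken to be empty if $F_i$ is empty. The non-empty $K_i$ are disc algebras, and they exhaust $K$.

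If $Q_1$ is closed then $K_1=K_0$. Otherwise $x$ is a bridge of the ribbon graph, and $L_1=K_1\cup\{x\}$ is a disc algebra with leaf $x$, disjoint from $K_0$ and $K_2$. The same holds for $Q_{d-1}$, $K_2$ and $L_2=K_2\cup\{z\}$.

\begin{defn}\label{symbol}
The \emph{symbol} of a component $\Lambda$ of size $\pi$ is defined as follows.
\begin{itemize}
\item If $\Lambda$ is not forked, it is $\sA(\pi)$ for a disc algebra and $\widetilde\sA_\kappa(\pi)$ for an annulus algebra.
\item If $\Lambda$ is forked of kind (C) or (D), it is $\sY_0\{\pi-(2,0),(1,0),(1,0)\}$.
\item Let $\Lambda$ be forked of kind (Z).
\begin{itemize}
\item If neither $Q_1$ nor $Q_{d-1}$ is closed, it is $\sY_0\{\pi_0,\pi_1,\pi_2\}$, where $\pi_0=\pi(K_0)$ and $\pi_i=\pi(L_i)+(1,0)$ for $i=1,2$.
\item If only $Q_1$ is closed, it is $\sY_1\big(\pi(K_0\cup\{x\}),\pi(L_2)+(1,0)\big)$.
\item If only $Q_{d-1}$ is closed, it is $\sY_1\big(\pi(K_0\cup\{z\}),\pi(L_1)+(1,0)\big)$.
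\item If both are closed, it is $\sY_2(\pi)$.
\end{itemize}
\end{itemize}
\end{defn}

\begin{ex}
Let $m=2$ and $n=6$, so that $N=11$. The radii at $0,4,6,10$, the arc $w$ from $0$ to $3$ and the arc $w'$ from $7$ to $10$ form a dissection. Its algebra has the quiver
$$w\to r_1\to r_2\to r_3\to r_4\to w',$$
and the relations are the paths from $w$ to $r_2$, from $r_1$ to $r_4$ and from $r_3$ to $w'$. The symbol is $\sY_0\{(1,0),(2,0),(2,0)\}$. We shall see that this algebra is derived equivalent to $kE_6$, although it has the same size as $kD_6$. Equivalences between Nakayama algebras and trees are studied in \cite{Fo}.
\end{ex}

\section{Tilting complexes and elementary moves}\label{sec:tilt}
Modules are contravariant functors. We write $P_y=\Hom(-,y)$, $I_y=D\Hom(y,-)$ and $S_y$ for the projective, injective and simple modules at $y$, and $\nu$ for the derived Nakayama functor. Derived equivalence is denoted by $\sim$. We pass freely between derived equivalences and tilting complexes \cite{Ri}.

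For a fan $F$ of a fan algebra, let $M_F$ be the uniserial module whose composition factors are the members of $F$. Its top is at the last member $y_0$. Follow the face from the gap of $F$, along $y_0$, to the next gap, and let $F^-$ be the fan of that gap. The arrows passed on the way form a maximal \emph{antipath} $y_l\to\dots\to y_0$, that is, a path in which any two consecutive arrows have composite zero; possibly $l=0$. The complex $P_{y_l}\to\dots\to P_{y_0}$ is a projective resolution of $M_F$, and $I_{y_l}\to\dots\to I_{y_0}$ is an injective resolution of $M_{F^-}$. Hence $M_F$ is perfect and
\begin{equation}\label{nu}
\nu M_F\cong M_{F^-}[l].
\end{equation}
We use the following known results, stated in this language.

\begin{thm}\label{gentle}
\begin{enumerate}
\item Gentle algebras are Gorenstein \cite{GR}, and a basic algebra derived equivalent to a gentle algebra is gentle \cite{SZ}.
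\item The multiset of types of faces is a derived invariant \cite{AG}. For connected gentle algebras with planar ribbon graph it is a complete invariant \cite{APS}.
\item Over a connected fan algebra with at least two vertices, the Auslander--Reiten triangle of $M_F$ has an indecomposable middle term. Every indecomposable perfect complex with this property is either fixed by $\tau=\nu[-1]$ or is a shift of some $M_F$ \cite[section 6]{Bo}.
\end{enumerate}
\end{thm}

In \cite{Bo} the $M_F$ appear as the string complexes of the maximal antipaths.

\begin{prop}\label{pointed}
Let $F,F'$ be fans of fan algebras $B,B'$ of the same size. Suppose either that both are disc algebras, or that both are annulus algebras whose inner faces have type $(1,m+2)$ and contain the gaps of $F$ and $F'$. Then some derived equivalence takes $M_F$ to $M_{F'}$.
\end{prop}
\begin{proof}
We may assume that there are at least two vertices, so that distinct fans give distinct modules. Theorem \ref{gentle}(2) provides an equivalence $\Phi$. By \eqref{nu}, $M_F$ is not fixed by $\tau$. So $\Phi(M_F)$ is a shift of some $M_{F''}$.

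In the disc case $\nu$ is an autoequivalence which permutes the modules of the fans cyclically, up to shift. We compose $\Phi$ with a suitable power of $\nu$ and a shift.

In the annulus case $\nu M_{F''}\cong M_{F''}[m+2]$, so the gap of $F''$ lies on a face of type $(1,m+2)$. The sum of $l-a$ over all faces is $2t$, so the outer face has $l<a$. Hence $F''=F'$, and a shift suffices.
\end{proof}

We now transport these equivalences to algebras which are not gentle. The \emph{wedge} $A\vee B$ of two pointed algebras is obtained by identifying their marked vertices. There are no non-zero morphisms between the other vertices of $A$ and the other vertices of $B$.

Given a fan algebra $K$ with fans $F_1,F_0,F_2$, where $F_1$ and $F_2$ may be empty, let $Z(K)$ be obtained by adjoining two vertices $x,z$ such that
$$P_x|_K=M_{F_1},\qquad I_x|_K=M_{F_0}=P_z|_K,\qquad I_z|_K=M_{F_2}.$$
Here $\End(x)=\End(z)=k$, there are no non-zero morphisms between $x$ and $z$, and all composites from $K$ to $K$ through $x$ or $z$ are zero. A forked component of kind (Z) is $Z(K)$, in the notation of section \ref{sec:alg}.

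The statement on wedges in the next proposition is a case of the gluing theorem of Hu and Xi \cite[Theorem 4.1]{HX}. The other two statements are in the same spirit.

\begin{prop}\label{glue}
\begin{enumerate}
\item If a derived equivalence from $K$ to $K'$ takes $M_{F_i}$ to $M_{F_i'}$ for $i=0,1,2$, then $Z(K)\sim Z(K')$.
\item Let $(B,y)$ and $(B',y')$ be pointed algebras, and suppose that a derived equivalence takes $S_y$ to $S_{y'}$. Then $A\vee B\sim A\vee B'$ for every pointed algebra $A$, and the doubles of $(B,y)$ and $(B',y')$ are derived equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be a full subcategory of an algebra $\Lambda$, and let $\iota\colon\mc K^b(\proj B)\to\mc K^b(\proj\Lambda)$ be the induced embedding. Let $\Phi$ be a derived equivalence from $B$ to $B'$, and let $T=\Phi^{-1}(B')=\bigoplus T_w$ be the tilting complex, chosen minimal. The complex
$$\iota T\oplus\bigoplus_{a\notin B}P_a$$
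generates $\mc K^b(\proj\Lambda)$, and we have
$$\Hom(\iota T,P_a[c])=H^c\Phi(P_a|_B),\qquad \Hom(P_a[c],\iota T)=DH^c\Phi(I_a|_B).$$
So it is a tilting complex whenever $\Phi$ takes all $P_a|_B$ and $I_a|_B$ to modules.

This applies to $K\subset Z(K)$. The composites $\iota T\to P_a\to\iota T$ vanish already as chain maps. The composites $P_a\to\iota T\to P_{a'}$ vanish because there are no non-zero radical morphisms among $P_x$ and $P_z$. So the endomorphism algebra is $Z(K')$.

It also applies to $B\subset A\vee B$, where the restrictions are sums of copies of $S_y$. The condition $\Phi(S_y)=S_{y'}$ says that $P_y$ occurs exactly once in $T$, namely in degree $0$ of $T_{y'}$. Morphisms between $\iota T$ and $P_a$ are therefore morphisms between this copy of $P_y$ and $P_a$, and they compose as they do in $A$. So the endomorphism algebra is $A\vee B'$.

For the double there are two embeddings $\iota_\pm$, and they agree on $T_w$ for $w\ne y'$. The complex $\iota_+T\oplus\iota_-T_{y'}$ generates. The complex of morphisms from $\iota_\pm T_{y'}$ to $\iota_\mp T_{y'}$ is the kernel of the map $\Hom^\bullet(T_{y'},T_{y'})\to k$ which extracts the component $P_y\to P_y$. This is a surjective chain map, since $T$ is minimal. It is a quasi-isomorphism, since $\End(y')=k$. So the kernel is acyclic. Thus we have a tilting complex whose endomorphism algebra is the double of $(B',y')$.
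\end{proof}

By Propositions \ref{pointed} and \ref{glue}, \emph{in a wedge or a double, a disc algebra pointed at a leaf may be replaced by any other of the same size.}

The next lemma makes the roles of $x$ and $z$ symmetric. Its tilting complex is of the kind used in \cite{La}.

\begin{lem}\label{reflect}
Let $\Lambda$ be forked of kind (Z), with neither $Q_1$ nor $Q_{d-1}$ closed. Take the double of $(K_0\cup\{x\},x)$, and wedge $(L_1,x)$ to it at $x_+$ and $(L_2,z)$ at $x_-$. The resulting algebra is derived equivalent to $\Lambda$.
\end{lem}
\begin{proof}
Let $B_0=L_1\cup K_0$ and $B=B_0\cup\{z\}$. Then $B_0$ is a disc algebra, and $\Lambda$ is the wedge of $B$ and $L_2$ at $z$. There are exact sequences
$$0\to M\to P_z\to S_z\to0,\qquad 0\to S_x\to M_{(x,F_0)}\to M\to0$$
over $B$, where $M$ is the uniserial module supported on $F_0$. The vertex $x$ lies on no cycle with full relations, so $S_x$ is perfect over $B_0$. Hence so is $M$.

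Since $B_0$ is Gorenstein, $DB_0$ is a tilting complex over $B_0$. Therefore $\iota(DB_0)\oplus S_z[-1]$ generates $\mc K^b(\proj B)$. No arrow of $B$ starts at $z$. So for every perfect complex $Y$ over $B_0$ and every $c$ we have
$$\Hom(\iota Y,S_z[c])=0,\qquad\Hom(S_z[-1],\iota Y[c])=\Hom(M,Y[c]),$$
and $S_z$ has no self-extensions. Taking $Y=I_w$, we see that our complex is tilting. Its endomorphism algebra is $B_0$ with a new source $z'$ such that $\Hom(z',w)=DM(w)$. This is the wedge of $L_1$ with the double, where $x_+=x$ and $x_-=z'$. The equivalence takes $S_z[-1]$ to $P_{z'}=S_{z'}$, so Proposition \ref{glue}(2) applies.
\end{proof}

\begin{defn}
Consider a dissection in case (C). The \emph{elementary move} removes $r_1$. If $d\ge3$, it inserts the arc $v'$ which spans $v$ and the outer sides of $Q_1$. If $d=2$, it inserts the second radius at the end of $r_2$.
\end{defn}

The result is a dissection in case (C) or (D) with $d-1$ in place of $d$. The cell $Q_1$ is replaced by an $(m+2)$-gon which is closed exactly when $Q_1$ was.

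\begin{prop}\label{move}
The elementary move induces a derived equivalence. It preserves the size of the component containing the radii.
\end{prop}
\begin{proof}
Let $F,F',F''$ be the boundary fans of $r_1,r_2,r_d$. Then $v$ immediately follows $r_1$ in $F$ and immediately precedes $r_d$ in $F''$. Let $U$ be the cokernel of $P_{r_1}\to P_{r_2}\oplus P_v$ if $d\ge3$, and of $P_{r_1}\to P_v$ if $d=2$. This map is injective, because all morphisms into $r_1$ come from $F$. Every morphism $P_{r_1}\to P_y$ with $y\ne r_1$ factors through it. So $U\oplus\bigoplus_{y\ne r_1}P_y$ is a tilting module, and one sees directly that $\End(U)=k$. Below, $y\ne r_1$.

Let $d\ge3$. The spaces $\Hom(P_y,U)$ have a basis given by the morphisms to $r_2$ in $F'$ and the morphisms to $v$ in $F''$, identities included. The spaces $\Hom(U,P_y)\subseteq\Hom(r_2,y)\oplus\Hom(v,y)$ have the following basis:
\begin{itemize}
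\item $(r_2\to y,\ 0)$, for $y$ after $r_2$ in $F'$;
\item $(-(r_2\to r_d),\ v\to r_d)$;
\item $(0,\ v\to y)$, for $y$ after $r_d$ in $F''$.
\end{itemize}
Thus $U$ is inserted after $r_2$ in $F'$ and after $v$ in $F''$. The only non-zero composite of morphisms from different fans is $r_2\to U\to r_d$, which equals $-(r_2\to r_d)$. After a change of sign this is the algebra of the new dissection, with $U=v'$.

Let $d=2$. Then $\Hom(P_y,U)\neq0$ exactly for $y$ before $r_2$ in $F''$, and $\Hom(U,P_y)\ne0$ exactly for $y$ after $r_2$ in $F''$. These morphisms compose as in $F''$. So $U$ and $r_2$ are the vertices $e_\pm$ of a double, as required.

The last statement follows, since derived equivalences respect components and the closed $(m+2)$-gons correspond.
\end{proof}

Reflecting a dissection replaces its algebra by the opposite algebra. So the mirror image of the move, which removes $r_d$, has the same properties.

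\section{Reduction to normal form}\label{sec:normal}
We first construct a dissection for each symbol. To attach a \emph{tail} of size $(b,t)\in\NN^2$ to a side $w$ of a cell, we glue a new $(m+2)$-gon behind $w$ and proceed recursively.
\begin{itemize}
\item If $(b,t)=(0,0)$, all new sides are boundary edges.
\item If $b>0$, one new side adjacent to $w$ receives a tail of size $(b-1,t)$, and the others are boundary edges.
\item If $b=0<t$, one new side receives a tail of size $(0,t-1)$, and the others receive tails of size $(0,0)$.
\end{itemize}
The arcs of the tail, including $w$, form a disc algebra of size $(b,t)$. If $b>0$ then $w$ is a leaf of it.

\begin{defn}\label{normal}
The \emph{normal form} of a symbol in Theorem \ref{main} is the following connected algebra. Outer sides which are not mentioned are boundary edges.
\begin{enumerate}
\item $\sA(\pi)$: the algebra of a tail of size $\pi$, which is of type $A$.
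\item $\widetilde\sA_\kappa(b,t)$: take $d=\kappa$ and all $c_i<m$. All outer sides receive tails, of total size $(b-1-(\kappa-1)(m+1),t)$.
\item $\sY_0\{(-1,t),(1,0),(1,0)\}$: take $d=1$. All outer sides receive tails, of total size $(0,t-1)$.
\item $\sY_0\{(b,t),\pi_1,\pi_2\}$ with $b\ge0$: take case (Z), with $d=b+3$ if $t=0$ and $d=b+4$ if $t>0$. If $t>0$, all outer sides of $Q_2$ receive tails, of total size $(0,t-1)$. Unless $\pi_1=(1,0)$, the outer side of $Q_1$ next to $r_1$ receives a tail of size $\pi_1-(2,0)$. The same is done for $\pi_2$, $Q_{d-1}$ and $r_d$.
\item $\sY_1(\pi_1,\pi_2)$: take case (Z) with $d=3$. All outer sides of $Q_1$ receive tails, of total size $\pi_1-(0,1)$, and $\pi_2$ is treated as in (4).
\item $\sY_2(\pi)$: take case (Z) with $d=3$. All outer sides of $Q_1$ and $Q_2$ receive tails, of total size $\pi-(0,2)$.
\end{enumerate}
\end{defn}

In (2)--(6) the number of boundary edges is congruent to $\sum c_i\equiv1$ modulo $m$, so we do obtain a dissection. Its algebra is connected and has the stated symbol. By the next theorem, the choices made do not affect its derived equivalence class.

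\begin{thm}\label{reduction}
The symbol of every component is in the list of Theorem \ref{main}. Components with the same symbol are derived equivalent.
\end{thm}
\begin{proof}
\emph{Components which are not forked.} The symbol determines the types of all faces, so Theorem \ref{gentle}(2) applies. For an annulus algebra, counting arrows gives $s+t\ge t(m+2)+\kappa+(\kappa-1)m+1$. This is the stated bound on $b$.

\emph{Kinds (C) and (D).} By Proposition \ref{move} we may assume that the kind is (D). Let the size be $(b,t)$. By Lemma \ref{components} the component is a double of one of two sorts.
\begin{itemize}
\item It is the double of a disc algebra of size $(b-1,t)$ at a leaf. The leaf lies on an arrow of the outer face, so $b\ge2$.
\item It is the double of an annulus algebra with $s-1$ vertices and $t-1$ faces of type $(0,m+2)$. Then $t\ge1$, and counting arrows gives $s+t-2\ge t(m+2)$, that is, $b\ge1$.
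\end{itemize}
Since $s\ge4$, the symbol is in the list. By Propositions \ref{pointed} and \ref{glue}, two doubles of the same sort and size are derived equivalent.

It remains to connect the two sorts when $b\ge2$ and $t\ge1$. Take case (C) with $d=3$. Give $v$ a tail of size $(b-2,t-1)$, give the outer sides of $Q_1$ tails of size $(0,0)$, and let those of $Q_2$ be boundary edges. The algebra is connected of size $(b,t)$. Two elementary moves lead to a dissection with $d=1$ whose central cell contains the outer sides of $Q_2$, and so is not closed. Two mirror moves lead to one whose central cell is closed. So the two sorts are derived equivalent.

For kind (Z) the symbol is in the list, because a disc algebra has $b\ge0$, and has $b\ge1$ if it has a leaf and more than one vertex. We treat the three symbols in turn.

\emph{Kind (Z), symbol $\sY_0$.} Here $K=K_1\times K_0\times K_2$. By Propositions \ref{pointed} and \ref{glue}(1), we may replace $(K_0,F_0)$ by any disc algebra of size $\pi_0$ with any of its fans.

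Suppose that all three pairs in the symbol have $b\ge1$. Then we may take $F_0=\{y\}$ to be a singleton. Now $Z(K)$ is the wedge at $y$ of three disc algebras, namely $K_0$, the algebra $L_1$ extended by an arrow $x\to y$, and the algebra $L_2$ extended by an arrow $y\to z$. They have sizes $\pi_0,\pi_1,\pi_2$, and $y$ is a leaf of each. So the derived equivalence class depends only on the unordered triple.

Otherwise exactly one pair has $b=0$, and it must be $\pi_0$. We fix one choice of $(K_0,F_0)$ and apply Lemma \ref{reflect}. The double is symmetric in $x_\pm$, and $L_1$ and $L_2$ matter only through their sizes. So again the class depends only on the symbol.

We must also compare kind (Z) with kinds (C) and (D). Suppose that the symbol contains $(1,0)$ twice. By what we have just shown and Definition \ref{normal}(4), we may assume that $K_1$ and $K_2$ are empty. Lemma \ref{reflect} then gives the double of a disc algebra at a leaf, as required.

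\emph{Kind (Z), symbol $\sY_2$.} If $Q_1$ is closed, its $m$ arrows in $K$ form the antipath between the gaps of $F_1$ and $F_0$, and similarly for $Q_{d-1}$. So \eqref{nu} gives
\begin{equation}\label{adjacent}
\nu M_{F_1}\cong M_{F_0}[m]\ \text{ if $Q_1$ is closed},\qquad \nu M_{F_0}\cong M_{F_2}[m]\ \text{ if $Q_{d-1}$ is closed}.
\end{equation}
For the symbol $\sY_2(\pi)$, the algebra $K$ is a disc algebra whose size is determined by $\pi$. Given two such components, Proposition \ref{pointed} provides an equivalence which matches the modules $M_{F_0}$. By \eqref{adjacent} it also matches the $M_{F_1}$ and the $M_{F_2}$. Now apply Proposition \ref{glue}(1).

\emph{Kind (Z), symbol $\sY_1(\pi_1,\pi_2)$.} Let $E$ be the disc algebra of size $\pi_1$ given by an $(m+2)$-gon with sides
$$y=w_0\to w_1\to\dots\to w_{m+1}\to w_0,$$
where $w_2$ has a tail of size $\pi_1-(0,1)$ and the other sides have tails of size $(0,0)$. As $m\ge2$, the side $w_2$ is different from $w_{m+1}$.

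If $Q_1$ is closed, replace $K_0$ by $E\setminus\{w_{m+1}\}$, taking for $F_0=\{y\}$ and $F_1$ the remains of the two fans of $w_{m+1}$. If $Q_{d-1}$ is closed, replace $K_0$ by $E\setminus\{w_1\}$, taking for $F_0=\{y\}$ and $F_2$ the remains of the two fans of $w_1$. The size is unchanged and the relevant half of \eqref{adjacent} still holds. So, as in the previous case, the replacement gives a derived equivalence. Either way we obtain a wedge $E\vee B$ at $y$, where $B$ is a disc algebra of size $\pi_2$ pointed at a leaf. Its class depends only on $(\pi_1,\pi_2)$.
\end{proof}

\section{Graded Cartan matrices}\label{sec:cartan}
In type $A_n$ the classes are separated by the Cartan matrix \cite{Mu}. We use a graded refinement. Give a basic algebra $\Lambda$ a $\ZZ$-grading with the identities of the vertices in degree $0$. Let $C$ be the matrix over $\ZZ[q^{\pm1}]$ whose $(x,y)$ entry is the graded dimension of $\Hom(x,y)$. Write $*$ for transposition combined with $q\mapsto q^{-1}$, and put
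$$\Omega=uC+C^*,\qquad\chi(\Lambda)=\det\Omega\in\ZZ[q^{\pm1}][u].$$
The coefficient of $u^s$ in $\chi(\Lambda)$ is $\det C$. The transfer of gradings along derived equivalences goes back to \cite{HS,Ro}. We include a proof of the version we need.

\begin{lem}\label{transfer}
If $\Lambda$ is graded and $\Lambda'\sim\Lambda$, then there are an integer $g\ge1$ and a grading of $\Lambda'$ such that $\chi(\Lambda')(u,q)=\chi(\Lambda)(u,q^g)$.
\end{lem}
\begin{proof}
Let $T=\bigoplus T_w$ be a tilting complex with endomorphism algebra $\Lambda'$. Fix the terms of $T_w$, and let $\Gamma$ be the product of their automorphism groups. It acts on the variety of all differentials on these terms. The orbit of $T_w$ is open, because $\Hom(T_w,T_w[1])=0$. The grading of $\Lambda$ extends this action to $\Gamma\rtimes k^*$. The connected group $k^*$ permutes the open $\Gamma$-orbits, so it preserves each of them. Hence the stabilizer of $T_w$ maps onto $k^*$, and it contains a one-parameter subgroup lying over $\lambda\mapsto\lambda^g$ for some $g\ge1$. We may take the same $g$ for all $w$.

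Multiply the degrees in $\Lambda$ by $g$. The weight spaces then make each $T_w$ a complex of graded projective modules, and this grades $\Lambda'$. The degree shifts of the $T_w$ are compact generators of the derived category of graded modules, and they have no extensions. So their classes form a basis of the Grothendieck group of graded perfect complexes \cite[Theorem 2.27]{AI}. The Euler form now gives $C'=W^*CW$ with $W\in GL_s(\ZZ[q^{\pm1}])$, and $\det W^*\det W=1$.
\end{proof}

The next formula is a graded version of the formula for the Coxeter polynomial of a gentle algebra in \cite{JM}. The \emph{degree} of a fan is the sum of the degrees of its arrows.

\begin{lem}\label{faces}
Let $B$ be a graded fan algebra with $s$ vertices and $V$ fans. For a face $f$ of type $(a_f,l_f)$, let $\delta_f$ be the sum of the degrees of its arrows minus the sum of the degrees of the fans whose gaps it contains. Put $\theta_f=(-1)^{a_f+l_f}q^{\delta_f}$. Then $\prod_f\theta_f=1$ and
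$$\chi(B)=(u-1)^{s-V}\prod_f(u^{a_f}-\theta_f).$$
\end{lem}
\begin{proof}
The first claim holds because there are $2s$ corners and each arrow lies in one fan.

We use matrices indexed by the $2s$ half-edges of the ribbon graph. Let $\rho$ be the permutation matrix of the cyclic orders, with weight $q^{\deg\alpha}$ at an arrow $\alpha$ and weight $u^{-1}q^{-\deg F}$ at the gap of $F$. On the block of $F$ we have $\rho^{|F|}=u^{-1}$. Hence
$$\det(1-\rho)=(1-u^{-1})^V,\qquad (u-1)(1-\rho)^{-1}=u+uR+R^*,$$
where $R$ records the graded dimensions of the non-identity morphisms within each fan. Let $J$ be the $2s\times s$ incidence matrix of half-edges and edges. Then $C=1+J^*RJ$, $J^*J=2$ and $JJ^*=1+\Sigma$, where $\Sigma$ exchanges the two halves of each edge. Therefore $\Omega=(1-u)\big(1-J^*(1-\rho)^{-1}J\big)$, and
$$\chi(B)=(1-u)^s\,\frac{\det(-\Sigma-\rho)}{\det(1-\rho)}=(u-1)^{s-V}u^V\det(1+\Sigma\rho).$$
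The cycles of $\Sigma\rho$ are the faces, and the face $f$ contributes the factor $1-\theta_fu^{-a_f}$.
\end{proof}

For the $i$-th closed $(m+2)$-gon put $\theta_i=(-1)^mq^{g_i}$, where $g_i$ is the total degree of its cycle of arrows. For a disc algebra $B$ the lemma reads
\begin{equation}\label{disc}
\chi(B)=(u-1)^{t-1}\prod_i(\theta_i^{-1}-1)\cdot\big(uX(B)-1\big),\qquad X(B)=u^{s-t}\prod_i\theta_i .
\end{equation}
This also holds for the empty algebra. By section \ref{sec:normal}, the algebras in the next proposition represent all the symbols $\sY_0$, $\sY_1$ and $\sY_2$.

\begin{prop}\label{formulas}
In each of the following cases, and for every grading, $\det C=\prod_{i=1}^t(1-\theta_i)$.
\begin{enumerate}
\item Let $\Lambda$ be of kind (Z) with symbol $\sY_0$. Put $X_0=X(K_0)$, $X_1=u^2X(K_1)$ and $X_2=u^2X(K_2)$, and let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions. Then
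$$\chi(\Lambda)=(u-1)^{t-3}\prod_i(\theta_i^{-1}-1)\cdot\big[(u-2)\sigma_3+\sigma_2-u\sigma_1+2u-1\big].$$
\item Let $\Lambda$ be of kind (D) with $Q_1$ closed. The same formula holds with $X_0=u^{s-t-2}\prod_i\theta_i$ and $X_1=X_2=u^2$.
\item Let $\Lambda=E\vee B$ as in the proof of Theorem \ref{reduction}, and let $\theta_1$ belong to the cycle through $y$. Put $X_1=X(E)$ and $X_2=X(B)$. Then $\chi(\Lambda)$ is the product of $(u-1)^{t-3}\theta_1^{-1}\prod_{i\ge2}(\theta_i^{-1}-1)$ and
$$(u-1)(1-\theta_1)(uX_1-1)(X_2-1)+(uX_1-\theta_1)(u-X_2).$$
\item Let $\Lambda$ have symbol $\sY_2$, and let $\theta_1,\theta_2$ belong to $Q_1,Q_{d-1}$. Then $\chi(\Lambda)=\Psi\prod_{i\ge3}(1-\theta_i)$ for some $\Psi\in\ZZ[q^{\pm1}][u]$ which is a non-zero polynomial in $u$ at every complex value of $q$ for which all $\theta_i=1$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1)--(3) the value of $\det C$ is read off from the coefficient of $u^s$.

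(1) Let $\beta_i$ be the graded dimension vector of $M_{F_i}$, and put $\eta_i=u\beta_i^*\Omega_K^{-1}\beta_i$. Put $A_i=1+u-\eta_i$. The Schur complement of $\Omega_K$ in $\Omega_\Lambda$ has diagonal entries $A_1-\eta_0$ and $A_2-\eta_0$, and its other two entries have product $\eta_0^2$. So
$$\chi(\Lambda)=\chi(K)\big(A_1A_2-\eta_0(A_1+A_2)\big).$$
To ensure that $\Omega_K$ is invertible, we weight the arrows by independent variables and specialize at the end. Lemma \ref{faces} remains valid for such weights.

Now $A_i$ is the factor by which $\chi(K_i)$ changes when a leaf is added at an end of $F_i$. By \eqref{disc},
$$A_i=\frac{u(X_i-1)}{X_i-u}\quad(i=1,2),\qquad \eta_0=\frac{u(X_0-1)}{uX_0-1}.$$
Substituting gives the stated factor in front of the bracket, multiplied by
$$(uX_0-1)(X_1-1)(X_2-1)-(X_0-1)\big[(X_1-1)(X_2-u)+(X_2-1)(X_1-u)\big].$$
This expands to the stated bracket.

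(2) Shifting the grading at the vertex $e_-$ does not change $\chi$, so we may assume that $e_+$ and $e_-$ are graded alike. Let $\Lambda$ be the double of $(B,e)$. Expanding the determinant gives
$$\chi(\Lambda)=(1+u)\big(2\chi(B)-(1+u)\chi(B\setminus\{e\})\big).$$
Let $\theta_1$ belong to $Q_1$. By Lemma \ref{faces}, $\chi(B)$ and $\chi(B\setminus\{e\})$ are obtained by multiplying
$$(u-1)^{t-1}\prod_{i\ge2}(1-\theta_i)\cdot\Big(u^{s-t-1}+\prod_i\theta_i^{-1}\Big)$$
by $u+\theta_1$ and $1+\theta_1$ respectively. So $\chi(\Lambda)=(u+1)(u-1)^t\prod_i(\theta_i^{-1}-1)\cdot(uX_0+1)$. For $X_1=X_2=u^2$ the bracket in (1) is indeed $(u+1)(u-1)^3(uX_0+1)$.

(3) Let $E^\circ$ and $B^\circ$ be obtained by deleting $y$. Expanding the determinant gives
$$\chi(E\vee B)=\chi(E)\chi(B^\circ)+\chi(E^\circ)\big(\chi(B)-(1+u)\chi(B^\circ)\big).$$
Both $E^\circ$ and $B^\circ$ are disc algebras, with $X(E^\circ)=X_1/\theta_1$ and $X(B^\circ)=X_2/u$. Now use \eqref{disc}.

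(4) Again weight the arrows by independent variables. We have $\Lambda=B/(\omega)$ for a disc algebra $B$. If $\lambda$ is the weight of $\omega$ and the $\be_y$ are the standard column vectors, then
$$C_\Lambda=C_B-\lambda\be_x\be_z^*,\qquad\Omega_\Lambda=\Omega_B-u\lambda\be_x\be_z^*-\lambda^{-1}\be_z\be_x^*.$$
Write the $i$-th cycle as $y_0\to y_{m+1}\to\dots\to y_1\to y_0$, where $y_0=x$ for $i=1$ and $y_0=z$ for $i=2$. Put $\gamma_i=\sum_j(-1)^j\lambda_j\be_{y_j}$, where $\lambda_j$ is the weight of the path $y_j\to\dots\to y_0$. Over $B$, the complex $P_{y_{m+1}}\to\dots\to P_{y_0}$ is exact except at its two ends, where its homology is the same module up to a degree shift. The same holds for the corresponding complex of injectives. So $C_B\gamma_i$ and $C_B^*\gamma_i$ are divisible by $1-\theta_i$.

For $i=1$ the homology of the first complex is $S_x$, so $C_B\gamma_1=(1-\theta_1)\be_x$. Since $z$ is not a side of $Q_1$, we get $\be_z^*C_B^{-1}\be_x=0$. Hence $\det C_\Lambda=\det C_B=\prod_i(1-\theta_i)$.

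For $i\ge3$ the vector $\gamma_i$ is supported on $K$, so $\Omega_\Lambda\gamma_i=0$ when $\theta_i=1$. Thus the distinct primes $1-\theta_i$, $i\ge3$, divide $\chi(\Lambda)$, and this defines $\Psi$. Now set $\theta_1=\theta_2=1$ and replace the basis vectors $\be_x,\be_z$ by $\gamma_1,\gamma_2$. Then $\Omega_\Lambda$ becomes
$$\Omega_K\oplus\begin{pmatrix}0&-u\lambda\\-\lambda^{-1}&0\end{pmatrix},$$
so $\chi(\Lambda)=-u\chi(K)$. By \eqref{disc}, $\Psi=-u(u-1)^{t-3}(u^{s-t+1}-1)$ when all $\theta_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Definition \ref{normal} and Theorem \ref{reduction}, it remains to show that derived equivalent components $\Lambda$ and $\Lambda'$ have the same symbol. They have the same number $s$ of vertices. By Lemma \ref{components}, Proposition \ref{move} and Theorem \ref{gentle}(1), either both are forked or neither is.

If neither is forked, the types of their faces agree. These determine $t$ and the number of faces with gaps. They also determine $\kappa$, since the inner face is the only one of a type $(a,l)$ with $l>a>0$.

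If both are forked, we may take them from Proposition \ref{formulas}. Grade $\Lambda$ so that each of its $t$ cycles has degree $1$. This is done by giving degree $1$ to one arrow of each cycle, not incident with $e_\pm$, and degree $0$ to all other arrows. Apply Lemma \ref{transfer} and put $\theta=(-1)^mq^g$. Comparing Cartan determinants gives
$$(1-\theta)^t=\prod_{j=1}^{t'}\big(1-(-1)^mq^{g_j'}\big).$$
The left side is a polynomial with constant term $1$, so all $g_j'>0$. Comparing the lowest non-constant terms and cancelling one factor at a time gives $t'=t$ and $g_j'=g$ for all $j$. So the two algebras have the same size, and all $\theta_i$ equal $\theta$ for both.

Choose $\zeta\in\mathbb C$ with $(-1)^m\zeta^g=1$. By Proposition \ref{formulas}, the order of vanishing of $\chi$ at $q=\zeta$ is $t-j$ for a symbol $\sY_j$. So $j$ is the same for both algebras, and for $j=2$ we are done.

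For $j=0,1$, a pair $(b_i,t_i)$ of the symbol corresponds to the monomial $X_i=u^{1+b_i+mt_i}\theta^{t_i}$, which determines it. Each $X_i$ has degree at least $2$ in $u$. The product of the $X_i$ is the same for both algebras, since it is determined by the size.

Let $j=0$. Then $\sigma_2-u\sigma_1$ is the same for both algebras. Its terms of lowest degree in $u$ are the $-uX_i$ for which $X_i$ has minimal degree. So the two triples have a common member, say $X_0$. Hence $X_1X_2$ is the same for both, and so is $(X_0-u)(X_1+X_2)$. As $X_0\neq u$, the triples coincide.

Let $j=1$. The part of the second factor in Proposition \ref{formulas}(3) which is linear in $X_1,X_2$ is
$$u(1-\theta+u\theta)X_1+(1-u+u\theta)X_2,$$
and this is the same for both algebras. Suppose that $X_1\ne X_1'$. From $X_1X_2=X_1'X_2'$ we get $X_2'-X_2=X_2(X_1-X_1')/X_1'$, and therefore
$$u(1-\theta+u\theta)X_1'=(1-u+u\theta)X_2.$$
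This is impossible, because the quotient of the two trinomials is not a monomial. So $X_1=X_1'$ and $X_2=X_2'$.
\end{proof}

Two algebras are derived equivalent exactly when their components can be matched by derived equivalences. So the multiset of symbols is a complete invariant for disconnected algebras as well. We end with two consequences which have no counterpart in type $A_n$.

\begin{cor}\label{count}
Let $m\ge2$.
\begin{enumerate}
\item The path algebra of any tree with $n$ vertices and exactly three end points is derived equivalent to an $m$-cluster tilted algebra of type $D_n$.
\item As $n\to\infty$, the number of derived equivalence classes of connected $m$-cluster tilted algebras of type $D_n$ is asymptotic to $n^5/\big(720(m+1)^3\big)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The orientation of a tree does not affect its derived category, so we orient it away from the branch point. Its path algebra is then a wedge of three linear quivers of sizes $(b_i,0)$, each pointed at a leaf. By the proof of Theorem \ref{reduction}, it is derived equivalent to the normal form of $\sY_0\{(b_0,0),(b_1,0),(b_2,0)\}$.

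(2) The number of solutions of $\sum_{i=0}^2(b_i+(m+1)t_i)=n-1$ in $\NN^6$ is asymptotic to $n^5/\big(5!\,(m+1)^3\big)$. All but $O(n^4)$ of them consist of three distinct pairs in $\Pi$, and each symbol $\sY_0$ of this form arises from six solutions. The other four families contribute $O(n^3)$ symbols.
\end{proof}

\end{document}
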